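\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\M}{\mathfrak M}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\su}{\subseteq}
\newcommand{\se}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\pf}{\par{\bf Proof.\ \ }}
\newcommand{\qed}{\nopagebreak\hfill$\blacksquare$\par}

\begin{document}

\begin{center}
{\bf\Large Borel liftings in the random real model and\\[3pt]
under Martin's axiom for $\sigma$-centered posets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $\Sigma$ be a $\sigma$-algebra of subsets of $X$ and let $\cal I$ be a
proper $\sigma$-ideal of $\Sigma$. Write $[E]$ for the class of $E$ in
$\Sigma/{\cal I}$. A lifting of a subalgebra $\A$ of $\Sigma/{\cal I}$ is a
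Boolean homomorphism $\theta:\A\to\Sigma$ with $[\theta(a)]=a$ for all
$a\in\A$. We abbreviate $\theta([E])$ to $\theta(E)$. A Borel lifting of
Lebesgue measure is a lifting of the whole quotient of the Borel subsets of
$[0,1]$ by the null sets. It is strong if $U\su\theta(U)$ for every open $U$.
It respects density if $\theta(E)$ contains all density points of $E$ for
every $E$; in that case it leaves every bounded approximately continuous
function unchanged.

Every complete probability space has a lifting (Maharam \cite{mah}), but the
existence of a Borel lifting depends on set theory. Von Neumann and Stone
\cite{ns} obtained one from CH. Mokobodzki \cite{mok} and Fremlin showed that
under CH every $\sigma$-finite measure whose measure algebra has size at most
$\aleph_2$ has a lifting (see \cite[\S535]{fre}). Shelah \cite{she} built a
model with no Borel lifting, and Burke and Shelah \cite{bs} one without even a
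linear Borel lifting. Carlson, Frankiewicz and Zbierski \cite{cfz} proved that
CH is not necessary: a Borel lifting exists after $\aleph_2$ Cohen reals are
added to a model of CH. Fremlin \cite[Problem 553Z]{fre} asked whether this is
also true for $\aleph_2$ random reals, assuming GCH in the ground model.

We answer this question positively. Below, the random real model means any
extension of a model of CH by the measure algebra of $2^{\om_2}$.

\begin{theorem}\label{ran}
In the random real model Lebesgue measure has a strong Borel lifting.
\end{theorem}

\begin{theorem}\label{fs}
Extend a model of CH by a finite support iteration of length $\om_2$ in which
each iterand is either random forcing or the Mathias--Prikry forcing of a
filter. Then Lebesgue measure has a strong Borel lifting in the extension.
In particular, a strong Borel lifting is consistent with
${\rm cov}({\cal N})=\mathfrak c=\aleph_2$ together with Martin's axiom for
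$\sigma$-centered posets.
\end{theorem}

\begin{theorem}\label{all}
In the models of Theorems \ref{ran} and \ref{fs}, every nonzero
$\sigma$-finite measure, complete or not, whose measure algebra has size at
most $\aleph_2$ has a lifting.
\end{theorem}

\begin{theorem}\label{cat}
In the random real model the quotient of the Borel subsets of $[0,1]$ by the
meager sets has a lifting.
\end{theorem}

\begin{theorem}\label{den}
If some Borel lifting of Lebesgue measure respects density, then there is a set
$H\su2^\om\times2^\om$ whose vertical sections are null and whose horizontal
sections are conull. There is also such a set with ``meager'' and ``comeager''
in place of ``null'' and ``conull''. Hence no Borel lifting respects density in
the random real model or in the Cohen model.
\end{theorem}

{\bf Remarks.} The earlier constructions, under CH and in the Cohen model, can
be based on the fact that the measure algebra is tightly $\sigma$-filtered (see
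Koppelberg \cite{kop} and Geschke \cite{ges}). That property implies the weak
Freese--Nation property of ${\cal P}(\om)$, and so
${\rm non}({\cal M})=\aleph_1$ (Fuchino, Geschke and Soukup \cite{fgs}). It
therefore fails in the random real model and under the last hypothesis of
Theorem \ref{fs}. Under that hypothesis every cardinal of Cicho\'n's diagram,
except possibly ${\rm add}({\cal N})$, equals $\aleph_2$.

Our method comes from Laczkovich and Miller \cite{lm}. They prove that a
function of two variables is Borel by integrating it in one variable, where
regularity is preserved, and then differentiating. We regard a name for a set
as a function of two variables, one of which is the random generic. We
integrate in that variable, apply the lifting already constructed, and
differentiate by the martingale theorem. The resulting sets are Borel, although
each of them has to meet uncountably many requirements. The use of martingales
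at stages of countable cofinality is familiar from the proof of the lifting
theorem in \cite{it}. Lemma \ref{ext} is a form of the von Neumann--Stone
construction; compare Musia\l\ \cite{mus}.

\bigskip
{\bf Proof of Theorem \ref{ran}.} The first two lemmas are theorems of ZFC
about an arbitrary quotient $\Sigma/{\cal I}$.

\begin{lemma}\label{ext}
Let $\B$ be a subalgebra of $\Sigma/{\cal I}$ of size at most $\aleph_1$.
Suppose that $\varphi:\B\to\Sigma$ satisfies $\varphi(0)=\emptyset$,
$\varphi(1)=X$, $[\varphi(a)]\le a$ for all $a$, and
\begin{equation}\label{meet}
\varphi(a)\cap\varphi(b)\su\varphi(c)\quad\mbox{whenever }a\wedge b\le c.
\end{equation}
Then $\B$ has a lifting $\theta$ with $\varphi(a)\su\theta(a)$ for all
$a\in\B$.
\end{lemma}

\pf
We define $\theta$ on an increasing continuous chain of countable subalgebras,
starting with $\{0,1\}$ and adjoining one element at a time. Suppose that
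$\theta$ is a lifting of a countable subalgebra $\C$, that
$\varphi(c)\su\theta(c)$ for $c\in\C$, and that $a$ is the next element. Put
$$P=\bigcup_{c\in\C}\bigl(\varphi(a\vee c)\se\theta(c)\bigr),\qquad
Q=\bigcup_{c\in\C}\bigl(\varphi(\neg a\vee c)\se\theta(c)\bigr).$$
These sets belong to $\Sigma$, and $[P]\le a$, $[Q]\le\neg a$. They are
disjoint, because for $c,d\in\C$ we have
$$\varphi(a\vee c)\cap\varphi(\neg a\vee d)\su\varphi(c\vee d)
\su\theta(c)\cup\theta(d).$$
So we can choose $E\in\Sigma$ with $[E]=a$ and $P\su E\su X\se Q$.

If $c\in\C$ and $c\le a$, then
$\theta(c)=\varphi(a\vee\neg c)\se\theta(\neg c)\su E$. In the same way
$c\le\neg a$ implies $\theta(c)\cap E=\emptyset$. Hence the formula
$$\theta\bigl((a\wedge c)\vee(\neg a\wedge d)\bigr)
=(\theta(c)\cap E)\cup(\theta(d)\se E)\qquad(c,d\in\C)$$
is unambiguous, and extends $\theta$ to a lifting of the algebra generated by
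$\C$ and $a$.

Let $b=(a\wedge c)\vee(\neg a\wedge d)$ and $x\in\varphi(b)$. By (\ref{meet}),
$x$ lies in $\varphi(\neg a\vee c)$ and in $\varphi(a\vee d)$. If $x\in E$,
then $x\notin Q$, so $x\in\theta(c)$. If $x\notin E$, then $x\notin P$, so
$x\in\theta(d)$. In both cases $x\in\theta(b)$.
\qed

\medskip
Let $\A\su\B$ be subalgebras of $\Sigma/{\cal I}$. We call $\B$
{\em approximable from} $\A$ if one can assign to each $a\in\B$ elements
$a_{n,m}\in\A$ $(n,m\ge1)$ in such a way that:
\begin{description}
\item[{\rm(A1)}] if $a\in\A$, then for each $m$ we have $a_{n,m}=a$ for all
large $n$;
\item[{\rm(A2)}] if $a\wedge b\le c$, then for each $m$ we have
$a_{n,3m}\wedge b_{n,3m}\le c_{n,m}$ for all large $n$;
\item[{\rm(A3)}] $\bigwedge_m\bigvee_N\bigwedge_{n\ge N}a_{n,m}\le a$, the
operations being taken in $\Sigma/{\cal I}$.
\end{description}

\begin{lemma}\label{chain}
Let $\langle\A_\al:\al\le\om_2\rangle$ be an increasing chain of subalgebras of
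$\Sigma/{\cal I}$ with $|\A_\al|\le\aleph_1$ for $\al<\om_2$. Suppose that
$\A_\al$ equals $\bigcup_{\beta<\al}\A_\beta$ when $\al$ has uncountable
cofinality, and is approximable from this union for every other $\al>0$. Then
every lifting of $\A_0$ extends to a lifting of $\A_{\om_2}$.
\end{lemma}

\pf
By induction it suffices to extend a lifting $\theta$ of $\A$ to an algebra
$\B$ of size at most $\aleph_1$ that is approximable from $\A$. For $a\in\B$
let
$$\varphi(a)=\bigcap_m\bigcup_N\bigcap_{n\ge N}\theta(a_{n,m})\in\Sigma.$$
By (A1), $\varphi$ agrees with $\theta$ on $\A$. Condition (A2) gives
(\ref{meet}), and (A3) gives $[\varphi(a)]\le a$. Let $\theta'$ be the lifting
of $\B$ provided by Lemma \ref{ext}. For $a\in\A$ we have
$\theta(a)\su\theta'(a)$ and $\theta(\neg a)\su\theta'(\neg a)$, so
$\theta'(a)=\theta(a)$.
\qed

\medskip
From now on we work in the final generic extension. With Theorem \ref{all} in
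mind, we take $X=[0,1]^\kappa$, where $\kappa$ is $1$, $\om_1$ or $\om_2$. Let
$\Sigma$ consist of the Baire sets, let $\mu$ be the product measure, and let
$\cal I$ be its null ideal. A Baire set is given by a countable set of
coordinates and a Borel code, and we use one symbol for its interpretations in
different models. For an intermediate model $W$ and a set $L\su\kappa$ in $W$,
let $\M(W,L)$ be the algebra of classes of those Baire sets that are coded in
$W$ and depend only on coordinates in $L$. Since measure is absolute, this is a
copy of the measure algebra of $[0,1]^L$ as computed in $W$.

Let $g\in2^I$ be generic over $W$ for the measure algebra of $2^I$. The
following facts are standard (see Kunen \cite{kun}). The point $g$ belongs to
every conull Baire set coded in $W$. If $J\su I$ is in $W$, then $g\res J$ is
generic for the measure algebra of $2^J$. Every real of $W[g]$ is the value at
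$g$ of a Baire function coded in $W$. We need two consequences.

\begin{description}
\item[{\rm(F1)}] $\M(W[g],L)$ consists of the classes of the sections
$A_g=\{x:(g,x)\in A\}$, where $A\su2^I\times X$ is a Baire set coded in $W$
that depends on $x$ only through $x\res L$.
\item[{\rm(F2)}] If a Baire set $A\su2^I\times X$ coded in $W$ is conull, then
$A_g$ is conull.
\end{description}
For (F1), use the countable chain condition to cover the relevant coordinates
by a countable subset of $L$ in $W$. On these coordinates the given set is
almost equal to a $G_\delta$ set, which is the section of a universal
$G_\delta$ set at a real of $W[g]$. Fact (F2) follows from Fubini's theorem in
$W$, since the Baire function $u\mapsto\mu(A_u)$ is absolute.

\begin{lemma}\label{mart}
Let $g\in2^I$ be as above. Let $\langle I_n\rangle$ and $\langle L_n\rangle$ be
nondecreasing sequences in $W$ with $\bigcup_nI_n=I$ and $L_n\su\kappa$. Put
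$$\A=\bigcup_n\M(W[g\res I_n],L_n).$$
Then every subalgebra $\B$ with $\A\su\B\su\M(W[g],\kappa)$ is approximable
from $\A$.
\end{lemma}

\pf
In $W$, let $\Sigma_n$ be the $\sigma$-algebra on $2^I\times X$ generated by
the coordinates in $I_n$ of the first factor and those in $L_n$ of the second.
For a Baire set $A$ let $f^A_n$ be a $\Sigma_n$-measurable version, chosen in
$W$, of the conditional expectation of $1_A$ given $\Sigma_n$.

For each $a\in\B$ use (F1) to choose $A$ with $a=[A_g]$. If $a\in\A$, choose
$A$ in some $\Sigma_k$. Define
$$a_{n,m}=\bigl[\{x:f^A_n(g,x)>1-1/m\}\bigr].$$
By (F1) this belongs to $\M(W[g\res I_n],L_n)$. If $A\in\Sigma_k$, then
$f_n^A=1_A$ almost everywhere for $n\ge k$, so (A1) follows from (F2).

Suppose that $a\wedge b\le c$, and let $A,B,C$ be the sets chosen for $a,b,c$.
The Baire set
$$D=\{u\in2^I:\mu((A_u\cap B_u)\se C_u)=0\}$$
is coded in $W$ and contains $g$. Let $p_n(u)$ be the conditional probability
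of $D$ given $u\res I_n$. Since $\bigcup_nI_n=I$, the martingale theorem gives
$p_n\to1_D$ almost everywhere. Hence $p_n(g)\to1$. By Fubini's theorem,
$$1_C(u,x)\ge1_A(u,x)+1_B(u,x)+1_D(u)-2$$
almost everywhere. Taking conditional expectations and using (F2), we obtain
\begin{equation}\label{ineq}
f^C_n(g,x)\ge f^A_n(g,x)+f^B_n(g,x)+p_n(g)-2
\end{equation}
for almost every $x$. Thus $a_{n,3m}\wedge b_{n,3m}\le c_{n,m}$ as soon as
$p_n(g)>1-1/(3m)$. This proves (A2).

Finally, $f^A_n$ converges almost everywhere to the conditional expectation $f$
of $1_A$ given the $\sigma$-algebra generated by $\bigcup_n\Sigma_n$. The set
$\{f=1\}\se A$ is null. By (F2), almost every $x$ with $f_n^A(g,x)\to1$ lies in
$A_g$. This is (A3).
\qed

\medskip
Now let $V$ satisfy CH and let $G\in2^{\om_2}$ be generic for the measure
algebra. For $\al\le\om_2$ put
\begin{equation}\label{defA}
V_\al=V[G\res\al],\qquad L_\al=\kappa\cap(1+\al),\qquad
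\A_\al=\M(V_\al,L_\al).
\end{equation}
Then $\A_{\om_2}=\Sigma/{\cal I}$. For $\al<\om_2$ the model $V_\al$ satisfies
CH and $|L_\al|\le\aleph_1$, so $|\A_\al|\le\aleph_1$. If $\al$ has uncountable
cofinality, then the countable chain condition gives
$\A_\al=\bigcup_{\beta<\al}\A_\beta$.

For the other $\al>0$ we apply Lemma \ref{mart} with $W=V$ and $I=\al$. If
$\al$ is the limit of an increasing sequence $\langle\al_n\rangle\in V$, take
$I_n=\al_n$ and $L_n=L_{\al_n}$. If $\al=\beta+1$, then $V_\al=V_\beta$, and we
take the constant sequences $\al$ and $L_\beta$. In either case $\A_\al$ is
approximable from $\bigcup_{\beta<\al}\A_\beta$.

By Lemma \ref{chain}, every lifting of $\A_0$ extends to $\Sigma/{\cal I}$.
Lemma \ref{ext}, with $\varphi(1)=X$ and $\varphi(a)=\emptyset$ for $a\ne1$,
shows that $\A_0$ has a lifting. When $\kappa=1$, we instead let $\varphi(a)$
be the union of the relatively open rational intervals $U\su[0,1]$ with
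$[U]\le a$. The resulting lifting satisfies $U\su\theta(U)$ for all such
intervals. By monotonicity it does so for all open sets $U$.
\qed

\bigskip
{\bf Proof of Theorem \ref{fs}.} We keep the notation $X$, $\kappa$ and
$\M(W,L)$. Let $\cal F$ be a proper filter on $\om$ containing the cofinite
sets. Its Mathias--Prikry forcing consists of the pairs $(s,F)$ with $s\su\om$
finite and $F\in\cal F$. Here $(t,F')\le(s,F)$ if $t$ end-extends $s$,
$t\se s\su F$ and $F'\su F$.

\begin{lemma}\label{mp}
Let $K$ be generic over $W$ for the Mathias--Prikry forcing of a filter
${\cal F}\in W$, and let $\A=\M(W,L)$. Then every subalgebra $\B$ with
$\A\su\B\su\M(W[K],\kappa)$ is approximable from $\A$.
\end{lemma}

\pf
Let $s_n$ consist of the first $n$ elements of the generic subset of $\om$. If
$(s,F)\in K$, then $s=s_{|s|}$, and $(s_n,F)\le(s,F)$ for all $n\ge|s|$.

For each $a\in\B$ choose a name $\dot a$, taking the check name if $a\in\A$.
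For a finite set $s$ define, in $W$,
$$R(\dot a,s)=\{e\in\A:(s,F)\Vdash e\le\dot a\mbox{ for some }F\in{\cal F}\},
\qquad \dot a_s=\sup R(\dot a,s).$$
Since $\cal F$ is a filter, $R(\dot a,s)$ is closed under finite joins. Put
$a_{n,m}=\dot a_{s_n}$ for all $m$. Then (A1) is clear.

Suppose that $a\wedge b\le c$, and let $(s,F)\in K$ force
$\dot a\wedge\dot b\le\dot c$. Let $n\ge|s|$. If $F_1$ witnesses
$e_1\in R(\dot a,s_n)$ and $F_2$ witnesses $e_2\in R(\dot b,s_n)$, then
$F\cap F_1\cap F_2$ witnesses $e_1\wedge e_2\in R(\dot c,s_n)$. Taking suprema
gives (A2).

For (A3), fix $\varepsilon>0$. For every $s$ the set $R(\dot a,s)$ is upward
directed, so it has a member $e$ with $\mu(\dot a_s\wedge\neg e)<\varepsilon$.
Thus every condition $(s,F)$ has an extension $(s,F')$ that forces
$\mu(\dot a_s\wedge\neg\dot a)<\varepsilon$. By genericity,
$\mu(\dot a_{s_n}\wedge\neg a)<\varepsilon$ for infinitely many $n$. Hence the
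part of $\bigvee_N\bigwedge_{n\ge N}\dot a_{s_n}$ outside $a$ has measure at
most $\varepsilon$. As $\varepsilon$ was arbitrary, (A3) holds.
\qed

\medskip
Let $\langle\mathbb P_\al:\al\le\om_2\rangle$ be an iteration as in the theorem,
with generic filters $G_\al$. Put $V_\al=V[G_\al]$, and define $L_\al$ and
$\A_\al$ as in (\ref{defA}). The iteration has the countable chain condition,
and $V_\al$ satisfies CH for $\al<\om_2$. So again $|\A_\al|\le\aleph_1$ for
$\al<\om_2$, and the chain is continuous at ordinals of uncountable cofinality.

Each $\A_{\al+1}$ is approximable from $\A_\al$. For a Mathias--Prikry iterand
this is Lemma \ref{mp}. For a random iterand it is Lemma \ref{mart} with
$W=V_\al$, $I=\om$, $I_n=n$ and the constant sequence $L_\al$.

It remains to treat the limit $\delta$ of an increasing sequence
$\langle\al_n\rangle\in V$. For each $a\in\A_\delta$ choose a
$\mathbb P_\delta$-name $\dot a$. If $a$ belongs to some $\A_{\al_k}$, choose a
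$\mathbb P_{\al_k}$-name. In $V_{\al_n}$ define
$$a_n=\sup\{e\in\A_{\al_n}:\ \Vdash_{\mathbb P_\delta/G_{\al_n}}e\le\dot a\},$$
and put $a_{n,m}=a_n$ for all $m$. The choice of names gives (A1). The supremum
is attained on a countable subfamily, so $a_n\le\dot a$ is forced by the
quotient $\mathbb P_\delta/G_{\al_n}$. In particular $a_n\le a$, which gives
(A3).

Suppose that $a\wedge b\le c$, and let $p\in G_\delta$ force
$\dot a\wedge\dot b\le\dot c$. Since $p$ has finite support, it belongs to
$G_{\al_n}$ for all large $n$. For such $n$ the quotient forces
$a_n\wedge b_n\le\dot a\wedge\dot b\le\dot c$. Hence $a_n\wedge b_n\le c_n$,
which gives (A2).

Lemma \ref{chain} now applies. As in the proof of Theorem \ref{ran}, we obtain
a lifting of $\Sigma/{\cal I}$, which can be taken strong when $\kappa=1$.

For the last assertion of the theorem, start with GCH and use random forcing at
cofinally many stages. At the other stages, use the usual bookkeeping to force
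with an extension of every filter generated by $\aleph_1$ sets of the final
model and containing the cofinite sets. Then
$\mathfrak p={\rm cov}({\cal N})=\mathfrak c=\aleph_2$. By Bell's theorem
\cite{bel}, $\mathfrak p=\mathfrak c$ is equivalent to Martin's axiom for
$\sigma$-centered posets.
\qed

\bigskip
{\bf Proof of Theorem \ref{all}.} The two preceding proofs give a lifting
$\theta$ for the product measure on the Baire sets of $X=[0,1]^\kappa$, for each
$\kappa\in\{1,\om_1,\om_2\}$.

Let $(Y,{\cal T},\nu)$ be the given measure space. By Maharam's classification
theorem \cite[\S\S331--332]{fre}, $Y$ has a countable measurable partition in
which each piece is an atom or has measure algebra isomorphic to that of one of
these three cubes. Liftings on the pieces combine to a lifting on $Y$, and an
atom trivially has one. So we may assume that there is an isomorphism $\pi$
from the measure algebra of $X$ onto that of $Y$.

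For each $\xi<\kappa$ choose a measurable $h_\xi:Y\to[0,1]$ such that
$[\{h_\xi>q\}]=\pi([\{x:x_\xi>q\}])$ for all rational $q$. The map
$h=\langle h_\xi\rangle:Y\to X$ pulls Baire sets back to members of $\cal T$.
The equality $[h^{-1}(E)]=\pi([E])$ holds for a family of sets $E$ generating
the Baire $\sigma$-algebra, and hence for all Baire sets. Therefore
$\pi(a)\mapsto h^{-1}(\theta(a))$ is a lifting for $\nu$.
\qed

\bigskip
{\bf Proof of Theorem \ref{cat}.} Let $V_\al=V[G\res\al]$ as in (\ref{defA}).
Let $\A_\al$ now consist of the classes, modulo meager sets, of the Borel
subsets of $[0,1]$ coded in $V_\al$. The cardinality and continuity assumptions
of Lemma \ref{chain} hold as before, $\A_0$ has a lifting by Lemma \ref{ext},
and $\A_{\al+1}=\A_\al$. So we only have to consider the limit $\al$ of an
increasing sequence $\langle\al_n\rangle\in V$. Put $g=G\res\al$.

Let $\langle U_k\rangle$ list the relatively open rational intervals. For each
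$a\in\A_\al$ choose Baire sets $D^a_k\su2^\al$, the sequence being coded in
$V$, such that $g\in D^a_k$ if and only if $[U_k]\le a$. If $a$ belongs to some
$\A_{\al_j}$, choose them to depend only on coordinates below $\al_j$. Put
$A=\bigcup_k(D^a_k\times U_k)$. Then $A_g$ is the regular open set representing
$a$.

Define $f^A_n(u,x)$ at every point by integrating $1_A(u,x)$ over the
coordinates of $u$ in $\al\se\al_n$. Let $a_{n,m}$ be the class of
$\{x:f_n^A(g,x)>1-1/m\}$. This set is coded in $V_{\al_n}$, and (A1) is clear.

If $a\wedge b\le c$, then $A_g\cap B_g\su C_g$ for the corresponding sets
$A,B,C$. By compactness, $D=\{u:A_u\cap B_u\su C_u\}$ is a Baire set. With this
$D$, inequality (\ref{ineq}) holds for every $x$, and $p_n(g)\to1$. So (A2)
follows as in Lemma \ref{mart}.

For (A3), take $b=\neg a$. The same argument with $C=\emptyset$ gives
$$f^A_n(g,x)+f^B_n(g,x)\le2-p_n(g)$$
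for all $x$, where $p_n(g)\to1$. Let $x\in B_g$, and choose $k$ with $x\in U_k$
and $g\in D^b_k$. Then $f^B_n(g,x)$ is at least the conditional probability of
$D^b_k$ given $g\res\al_n$, which tends to $1$. Thus $f^A_n(g,x)\to0$ for every
$x\in B_g$. Since $[B_g]=\neg a$, this proves (A3).
\qed

\bigskip
{\bf Proof of Theorem \ref{den}.} Identify $2^\om$ with ${\cal P}(\om)$, and
write $+$ for symmetric difference. Let $\theta$ be a Borel lifting that
respects density.

\medskip
{\bf Claim.} There are nonprincipal ultrafilters ${\cal U}_S$, one for each
infinite $S\su\om$, such that $S\in{\cal U}_S$ and such that
$\{S:T\in{\cal U}_S\}$ is Borel for every $T\su\om$.

\pf
Let $\Gamma$ be the middle thirds Cantor set. For $y\in[0,1]\se\Gamma$ let
$\ell(y)$ be the step of its construction at which $y$ is removed. Let $r(y)$
be the largest $n$ such that $2n+2\le\ell(y)/2$ and the ternary digit of $y$ in
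position $2n+2$ is $2$. Put $r(y)=0$ if there is no such $n$ or if
$y\in\Gamma$. The function $r$ is Borel.

For infinite $S$ let $x_S=\sum_{n\in S}2\cdot3^{-(2n+2)}$. This point of
$\Gamma$ is not an endpoint of a removed interval. So $\ell(y)\to\infty$ as
$y\to x_S$ outside $\Gamma$.

The intervals remaining after step $j$ are at distance at least $3^{-j}$ from
each other. Suppose that $|y-x_S|<3^{-N}$. If $\ell(y)\le2N$, it follows that
$y$ and $x_S$ have the same digits in all positions up to $\ell(y)/2$. In this
case, for large $N$, $r(y)$ is the largest $n\in S$ with $2n+2\le\ell(y)/2$.
The other $y$ with $|y-x_S|<3^{-N}$ survive $2N$ steps and lie in the same
interval of step $N$ as $x_S$. They form a set of measure at most
$(2/3)^N3^{-N}$.

Thus $x_S$ is a density point of $r^{-1}(S\se m)$ for every $m\in\om$. The
ultrafilters ${\cal U}_S=\{T:x_S\in\theta(r^{-1}(T))\}$ are as required.
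\qed

\medskip
Define $f_T(S)=1$ if $S$ is infinite and $T\in{\cal U}_S$, and $f_T(S)=0$
otherwise. Each $f_T$ is Borel. For infinite $S$, the map $T\mapsto f_T(S)$ is
additive modulo $2$, and it takes the value $1$ at $S$ and at every cofinite
set.

Suppose that $S=T+Z$ is neither finite nor cofinite, and that $t$ is cofinite.
Modulo $2$ we have
$$f_T(S)+f_Z(S)=1,\qquad f_T(S+t)+f_Z(S+t)+1=f_{S+t}(S+t)=1.$$
Consequently
\begin{equation}\label{flip}
f_T(S+t)\ne f_T(S)\quad\mbox{or}\quad f_Z(S+t)\ne f_Z(S).
\end{equation}

For $n<k$ let $K(n,k)$ be the finite family of sets $t$ with
$[k,\infty)\su t\su[n,\infty)$. Fix $T$. By the reversed martingale theorem and
the zero-one law, the following holds for almost every $S$ and all $n$: as
$k\to\infty$, the average of $f_T(S+t)$ over $t\in K(n,k)$ tends to the mean of
$f_T$ on $\{S':S'\cap n=S\cap n\}$. For almost every $S$ these means tend to
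$f_T(S)$ as $n\to\infty$. Let $N_T$ be a null set containing the exceptions to
both statements, together with all finite and cofinite sets.

Suppose that $S=T+Z\notin N_T\cup N_Z$. Then for suitable $n$ and $k$ each
alternative in (\ref{flip}) holds for fewer than half of the $t\in K(n,k)$,
which is impossible. Hence
\begin{equation}\label{cover}
T+Z\in N_T\cup N_Z\qquad\mbox{for all }T,Z.
\end{equation}
Let $H=\{(T,Z):T+Z\in N_T\}$. Its vertical section at $T$ is $N_T+T$, which is
null. By (\ref{cover}), its horizontal section at $Z$ contains the complement
of the null set $N_Z+Z$.

For category, take $N_T$ to be a meager set such that the restriction of $f_T$
to its complement is continuous. Enlarge $N_T$ so that it contains the finite
sets and is invariant under addition of finite and cofinite sets. If
$S=T+Z\notin N_T\cup N_Z$, then (\ref{flip}) fails for $t=[n,\infty)$ with $n$
large. So (\ref{cover}) holds again, and $H$ is defined as before.

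The last assertion follows by the argument that concludes the proof of
\cite[Theorem 4]{lm}. In the random real model there is a non-null set $Y$ of
size $\aleph_1$, and $\aleph_1$ null sets cannot cover $2^\om$
\cite[Lemma 8]{lm}. Choose $Z$ outside the vertical sections of $H$ at all
points of $Y$. Then the horizontal section of $H$ at $Z$ is conull and misses
$Y$, a contradiction. In the Cohen model the same two facts hold for meager
sets \cite{kun}, and the argument is the same.
\qed

\bigskip
{\bf Remarks.} Under CH there is a Borel lifting that respects density: apply
Lemma \ref{ext} with $\varphi([E])$ equal to the set of density points of $E$.
Theorem \ref{den} shows that this feature of the classical construction cannot
be kept in Theorem \ref{ran}.

The Mathias--Prikry forcing of the cofinite filter is Cohen forcing, so Theorem
\ref{fs} includes the lifting theorem of \cite{cfz}. The proof of Lemma
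\ref{mp} also works for Hechler forcing, with $s_n$ the restriction of the
generic function to $n$. Hechler iterands may therefore be allowed in Theorems
\ref{fs} and \ref{all}.

\begin{thebibliography}{99}

\bibitem{bel} M. G. Bell, On the combinatorial principle $P(\mathfrak c)$,
Fund. Math. 114 (1981), 149--157.

\bibitem{bs} M. R. Burke and S. Shelah, Linear liftings for non-complete
probability spaces, Israel J. Math. 79 (1992), 289--296.

\bibitem{cfz} T. Carlson, R. Frankiewicz and P. Zbierski, Borel liftings of the
measure algebra and the failure of the continuum hypothesis, Proc. Amer. Math.
Soc. 120 (1994), 1247--1250.

\bibitem{fre} D. H. Fremlin, Measure Theory, Volumes 3 and 5, Torres Fremlin,
Colchester.

\bibitem{fgs} S. Fuchino, S. Geschke and L. Soukup, On the weak Freese--Nation
property of ${\cal P}(\om)$, Arch. Math. Logic 40 (2001), 425--435.

\bibitem{ges} S. Geschke, On tightly $\kappa$-filtered Boolean algebras,
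Algebra Universalis 47 (2002), 69--93.

\bibitem{it} A. Ionescu Tulcea and C. Ionescu Tulcea, Topics in the Theory of
Lifting, Springer, 1969.

\bibitem{kop} S. Koppelberg, Applications of $\sigma$-filtered Boolean
algebras, in: Advances in Algebra and Model Theory, Gordon and Breach, 1997.

\bibitem{kun} K. Kunen, Random and Cohen reals, in: Handbook of Set-Theoretic
Topology, North-Holland, 1984, 887--911.

\bibitem{lm} M. Laczkovich and A. W. Miller, Measurability of functions with
approximately continuous vertical sections and measurable horizontal sections,
arXiv preprint, November 1994.

\bibitem{mah} D. Maharam, On a theorem of von Neumann, Proc. Amer. Math. Soc. 9
(1958), 987--994.

\bibitem{mok} G. Mokobodzki, Rel\`evement bor\'elien compatible avec une classe
d'ensembles n\'egligeables, S\'eminaire de Probabilit\'es IX, Lecture Notes in
Math. 465, Springer, 1975.

\bibitem{mus} K. Musia\l, Existence of Borel liftings, Colloq. Math. 27 (1973),
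315--317.

\bibitem{ns} J. von Neumann and M. H. Stone, The determination of
representative elements in the residual classes of a Boolean algebra, Fund.
Math. 25 (1935), 353--378.

\bibitem{she} S. Shelah, Lifting problem of the measure algebra, Israel J.
Math. 45 (1983), 90--96.

\end{thebibliography}

\bigskip

\end{document}
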